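\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Semi-continuity in relative VGIT]{A short proof of semi-continuity in relative VGIT}
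\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the semi-continuity theorem of Halle, Hulek and Zhang for the (semi)stable loci of a scheme that is projective over an affine base. On a torus-invariant affine chart the Hilbert--Mumford weight is additive in the one-parameter subgroup. By Gordan's lemma, stability is therefore decided by the signs of finitely many linear forms in the line bundle, and the theorem follows.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

Let a reductive group $G$ act on a projective variety $X$. The stable and semistable loci of geometric invariant theory \cite{GIT} depend on a $G$-linearized ample line bundle. This dependence is the subject of variation of GIT (VGIT), developed by Thaddeus \cite{Tha96}, Dolgachev and Hu \cite{DH98}, and Ressayre \cite{Res00}. One of its basic results is semi-continuity: under a small perturbation of the line bundle, stable points stay stable and unstable points stay unstable \cite[Proposition 4]{Res00}. Perturbations of a pulled-back polarization had been studied earlier by Reichstein \cite{Rei89}.

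Degenerations of moduli spaces lead to a relative situation, in which $X$ is projective over an affine scheme $S$ and $G$ acts on $S$ as well. The Hilbert--Mumford criterion was extended to this situation by Gulbrandsen, Halle and Hulek \cite{GHH15}; see \cite{HHJ26} for a recent, more general treatment. Halle, Hulek and Zhang \cite{HHZ23} then extended semi-continuity. They allow the line bundle being perturbed to be non-ample, and describe it through the numerically stable and semistable loci $X^{ns}$ and $X^{nss}$ of \cite{CJL14}; see Definition \ref{def:num}.

\subsection{Main results}

The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{HHZ23}}]\label{thm:main}
Let $G$ be a reductive group and $X \to S$ a $G$-equivariant projective morphism, where $S$ is affine and of finite type over an algebraically closed field. Let $L_0$, $L_1$ be $G$-linearized line bundles on $X$ such that $L_t = L_0^{1-t} \otimes L_1^t$ is ample whenever $0 < t \leq 1$. Then for all sufficiently small $t>0$,
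$$ X^{ns}(L_0) \subseteq X^s(L_t) \subseteq X^{ss}(L_t) \subseteq X^{nss}(L_0). $$
\end{theorem}

The proof in \cite[\S\S 3.3--3.7]{HHZ23} is modelled on \cite{DH98,Res00} and has two parts. The first concerns the normalized infimum $M^L(x)$ of the Hilbert--Mumford weights $\mu^L(x,\lambda)$. One shows that it is never $-\infty$, that it is continuous in $L$, and, by rational approximation, that its sign detects numerical stability. The second part shows that only finitely many semistable loci occur, by describing the closed torus orbits and stratifying $X$ accordingly. Both parts are carried out for tori and then transferred to reductive groups.

We replace both parts by one identity. If two one-parameter subgroups $\lambda$, $\nu$ of a torus take $x$ to limits in the same invariant affine open set, then
\begin{equation}\label{eqn:intro}
\mu^L(x,\lambda+\nu) = \mu^L(x,\lambda) + \mu^L(x,\nu)
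\end{equation}
for every $L$, ample or not (Lemma \ref{lem:add}). So it is enough to test the generators of finitely many monoids, and the numerical loci depend only on the signs of finitely many linear forms in $L$ (Proposition \ref{prop:finite}). Semi-continuity then comes down to the fact that a non-zero number keeps its sign when perturbed. The whole argument is contained in \S\S \ref{subsec:add}--\ref{subsec:semicont}. Besides textbook facts, it uses only the relative Hilbert--Mumford criterion for a single ample line bundle. This criterion is also an input to \cite{HHZ23}, and we need it only in the last step.

The ingredients have precedents. Finite sets of test subgroups that do not depend on the polarization are used for explicit projective actions, for instance in \cite[Definition 3.1]{GM18}. For linear actions on affine space, where VGIT was worked out by Halic \cite{Hal04}, generators of the cones of subgroups having a limit serve as a test set in \cite[proof of Lemma 4.13]{Kot26}. The equivariant maps from $\bA^2$ that give \eqref{eqn:intro} are cones in Halpern-Leistner's degeneration fan \cite{HL14}. Weights on connected components of fixed loci appear in \cite{DH98} and \cite[\S 3.5]{HHZ23}. For projective varieties, Ressayre \cite{Res00} showed that the ample classes for which a given point is semistable form a rational polyhedral cone, and Schmitt \cite{Sch03} gave a simple proof of the finiteness of GIT quotients. Finally, it is reported in \cite{HHZ23} that Schmitt has an independent proof of Theorem \ref{thm:main}. We have not seen that proof and cannot compare ours with it.

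\subsection{Applications}

The finiteness theorem of \cite{HHZ23} and the two further versions of semi-continuity given there follow from the same argument, without ampleness assumptions on the line bundles being varied. We also obtain a direct proof of their comparison between the (semi)stable loci of relative Hilbert schemes and of relative symmetric products.

\subsection{Structure of the paper}

Section \ref{sec:vgit} contains the proof of Theorem \ref{thm:main}. We fix notation in \S \ref{subsec:notation} and \S \ref{subsec:crit}, prove \eqref{eqn:intro} in \S \ref{subsec:add}, reduce to finitely many inequalities in \S \ref{subsec:finite}, and conclude in \S \ref{subsec:semicont}. The applications are given in Section \ref{sec:app}.

\section{Relative VGIT}\label{sec:vgit}

\subsection{General notation}\label{subsec:notation}

We work over an algebraically closed field $\kk$ of any characteristic, and points are closed points. Throughout this section $G$ is a reductive group, $S$ is an affine $G$-scheme of finite type over $\kk$, and $X \to S$ is a $G$-equivariant projective morphism. We assume that $X$ carries some $G$-linearized ample line bundle; in Theorem \ref{thm:main}, $L_1$ is one. We write $\Pic^G(X)$ for the group of $G$-linearized line bundles, and regard $L_t$ as an element of $\Pic^G(X)_\RR = \Pic^G(X) \otimes_\ZZ \RR$.

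Fix a maximal torus $T \subseteq G$. Its one-parameter subgroups ($1$-PS) form a lattice $\cX_\ast(T)$, which we write additively, and $\langle \lambda, \chi \rangle$ denotes the pairing with characters. Every $1$-PS of $G$ is conjugate to one of $T$. Gordan's lemma \cite[\S 1.2]{Ful93} states that a subset of $\cX_\ast(T)$ defined by finitely many inequalities $\langle \lambda, \chi_i \rangle \geq 0$, with the $\chi_i$ characters, is a finitely generated monoid.

\subsection{The numerical criterion for (semi)stability}\label{subsec:crit}

Let $x \in X$, let $\lambda$ be a $1$-PS of $G$, and let $L \in \Pic^G(X)$. If $x_\lambda = \lim_{a \to 0} \lambda(a) \cdot x$ exists in $X$, then $\mu^L(x,\lambda)$ is minus the weight of $\lambda$ on the fibre of the total space $\Spec \Sym L$ over the fixed point $x_\lambda$. In this case $L \mapsto \mu^L(x,\lambda)$ is a homomorphism
$$ \mu^\bullet(x,\lambda) \colon \Pic^G(X) \longrightarrow \ZZ, $$
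which we extend linearly to $\Pic^G(X)_\RR$. If $x_\lambda$ does not exist, we put $\mu^L(x,\lambda) = +\infty$ for all $L$. We use two standard properties.
\begin{itemize}
\item[(a)] $\mu^\bullet(g \cdot x, g \lambda g^{-1}) = \mu^\bullet(x,\lambda)$ for all $g \in G$.
\item[(b)] The map $y \mapsto \mu^\bullet(y,\lambda)$ is constant on each of the finitely many connected components of the fixed locus $X^\lambda$.
\end{itemize}
For (a), note that $g$ identifies the two fibres concerned. For (b), note that the restriction of $L$ to a connected component of $X^\lambda$ is the direct sum of its weight subbundles, and has rank one.

\begin{definition}[{\cite[Definition 4.2]{CJL14}}]\label{def:num}
The \emph{numerically stable} and \emph{numerically semistable} loci of $L \in \Pic^G(X)_\RR$ are
\begin{align*}
X^{ns}(L) &= \{ x \in X \mid \mu^L(x,\lambda) > 0 \text{ for every non-trivial $1$-PS } \lambda \text{ of } G \}, \\
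X^{nss}(L) &= \{ x \in X \mid \mu^L(x,\lambda) \geq 0 \text{ for every non-trivial $1$-PS } \lambda \text{ of } G \}.
\end{align*}
\end{definition}

\begin{theorem}[{\cite[Corollary 1.1]{GHH15}}]\label{thm:HM}
If $L \in \Pic^G(X)$ is ample, then $X^s(L) = X^{ns}(L)$ and $X^{ss}(L) = X^{nss}(L)$.
\end{theorem}

The groups in \cite{GHH15} are linearly reductive. As observed in \cite[\S 3.2]{HHZ23}, the proof of this criterion needs only reductivity; see also \cite{HHJ26}.

The loci $X^s$ and $X^{ss}$ of a rational ample class are those of a positive integral multiple. For an irrational ample class they are by definition the numerical loci. (They are often defined by the sign of $M^L$ instead, which gives the same sets; see Lemma \ref{lem:M}.) Thus Theorem \ref{thm:HM} applies to $L_t$ for all $0 < t \leq 1$.

\subsection{Additivity of the numerical functions}\label{subsec:add}

For a $T$-invariant affine open set $U \subseteq X$ and a point $x \in U$, put
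$$ P(U,x) = \{ \lambda \in \cX_\ast(T) \mid x_\lambda \text{ exists and lies in } U \}. $$

\begin{lemma}\label{lem:add}
Let $U \subseteq X$ be a $T$-invariant affine open set.
\begin{itemize}
\item[(i)] Each $P(U,x)$ is a finitely generated monoid, and only finitely many such monoids occur as $x$ varies in $U$.
\item[(ii)] For $\lambda, \nu \in P(U,x)$ we have $\mu^\bullet(x,\lambda+\nu) = \mu^\bullet(x,\lambda) + \mu^\bullet(x,\nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose finitely many $T$-eigenvectors generating the algebra $\OO(U)$. They embed $U$ as a closed subscheme of some $\bA^n$, on which $T$ acts diagonally by characters $\chi_1, \dots, \chi_n$. For $x = (x_1, \dots, x_n) \in U$ we get
$$ P(U,x) = \{ \lambda \in \cX_\ast(T) \mid \langle \lambda, \chi_i \rangle \geq 0 \text{ whenever } x_i \neq 0 \}. $$
There are at most $2^n$ such sets, and Gordan's lemma gives (i).

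For $\lambda, \nu \in P(U,x)$, the coordinates of
$$ \varphi(a,b) = \lambda(a)\nu(b) \cdot x = \bigl( a^{\langle \lambda, \chi_i \rangle} \, b^{\langle \nu, \chi_i \rangle} \, x_i \bigr)_{1 \leq i \leq n} $$
are polynomials in $a$ and $b$, so $\varphi$ extends to a morphism $\bA^2 \to U$. Put $y = \varphi(0,0)$. The connected set $\varphi(\{0\} \times \bA^1)$ lies in $X^\lambda$ and contains both $x_\lambda = \varphi(0,1)$ and $y$. Hence $\mu^\bullet(x,\lambda) = \mu^\bullet(y,\lambda)$ by (b). By symmetry, $\nu$ fixes $y$ and $\mu^\bullet(x,\nu) = \mu^\bullet(y,\nu)$. Finally $x_{\lambda+\nu} = \lim_{a \to 0} \varphi(a,a) = y$. So all three terms in (ii) are computed on the fibre over $y$, where the weight of $\lambda+\nu$ is the sum of the weights of $\lambda$ and $\nu$.
\end{proof}

\subsection{Reduction to finitely many inequalities}\label{subsec:finite}

\begin{proposition}\label{prop:finite}
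There are a finite set $W$ of homomorphisms $\Pic^G(X) \to \ZZ$ and, for each $x \in X$, a subset $W_x \subseteq W$, such that for all $L \in \Pic^G(X)_\RR$,
\begin{align*}
x \in X^{ns}(L) \ &\Longleftrightarrow \ w(L) > 0 \text{ for all } w \in W_x; \\
x \in X^{nss}(L) \ &\Longleftrightarrow \ w(L) \geq 0 \text{ for all } w \in W_x.
\end{align*}
\end{proposition}

\begin{proof}
The sections of a $G$-linearized line bundle that is very ample over $S$ form a finite $\OO(S)$-module, which is thus generated by finitely many $T$-eigenvectors. These define a closed embedding of $X$ into some $\PP^d_S$, so their non-vanishing loci form a finite cover $\mathcal{U}$ of $X$ by $T$-invariant affine open sets.

By Lemma \ref{lem:add}(i) there is a finite set $F \subseteq \cX_\ast(T) \setminus \{0\}$ that contains a generating set of $P(U,x)$ for every $U \in \mathcal{U}$ and $x \in U$. By (b), the set
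$$ W = \{ \mu^\bullet(y,\nu) \mid \nu \in F, \ y \in X^\nu \} $$
is finite. Let $W_x$ consist of those $w \in W$ that equal $\mu^\bullet(x,\lambda)$ for some non-trivial $1$-PS $\lambda$ of $G$. Both implications ``$\Rightarrow$'' then hold by definition.

For ``$\Leftarrow$'', let $\lambda$ be a non-trivial $1$-PS of $G$ such that $x_\lambda$ exists. It suffices to write $\mu^\bullet(x,\lambda)$ as a non-empty sum of elements of $W_x$. By (a) we have $W_{g \cdot x} = W_x$, so we may replace $(x,\lambda)$ by $(g \cdot x, g\lambda g^{-1})$ and assume $\lambda \in \cX_\ast(T)$. Choose $U \in \mathcal{U}$ containing $x_\lambda$. Since $U$ is open and $T$-invariant, it contains $x$, and $\lambda \in P(U,x)$. Hence
\begin{equation}\label{eqn:sum}
\lambda = \nu_1 + \dots + \nu_r \qquad \text{with } r \geq 1 \text{ and } \nu_j \in F \cap P(U,x).
\end{equation}
By Lemma \ref{lem:add}(ii), $\mu^\bullet(x,\lambda)$ is the sum of the $r$ forms $\mu^\bullet(x,\nu_j) = \mu^\bullet(x_{\nu_j},\nu_j)$, and each of them belongs to $W_x$.
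\end{proof}

\subsection{Semi-continuity}\label{subsec:semicont}

We first prove a numerical statement, in which none of the $L_t$ has to be ample.

\begin{theorem}\label{thm:num}
Let $L_0, L_1 \in \Pic^G(X)$ and $L_t = L_0^{1-t} \otimes L_1^t$. Choose $N \geq 0$ with $|w(L_1)| \leq N$ for all $w \in W$. Then for every real $t$ with $0 < t < 1/(N+1)$,
$$ X^{ns}(L_0) \subseteq X^{ns}(L_t) \subseteq X^{nss}(L_t) \subseteq X^{nss}(L_0). $$
\end{theorem}

\begin{proof}
For $w \in W$ we have $w(L_t) = (1-t)\,w(L_0) + t\,w(L_1)$, where $w(L_0)$ is an integer and $|t\,w(L_1)| \leq tN < 1-t$. So $w(L_t)$ has the sign of $w(L_0)$ whenever $w(L_0) \neq 0$. That is,
$$ w(L_0) > 0 \ \Longrightarrow \ w(L_t) > 0 \ \Longrightarrow \ w(L_t) \geq 0 \ \Longrightarrow \ w(L_0) \geq 0. $$
Now apply Proposition \ref{prop:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $L_t$ is ample, Theorem \ref{thm:HM} identifies the two middle terms in Theorem \ref{thm:num} with $X^s(L_t)$ and $X^{ss}(L_t)$.
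\end{proof}

\section{Applications}\label{sec:app}

We now recover some further results of \cite{HHZ23}.

\subsection{Finiteness and other forms of semi-continuity}

Keep the notation of Section \ref{sec:vgit}. For ample line bundles, the following is the finiteness theorem of \cite[\S\S 3.5--3.6]{HHZ23}.

\begin{corollary}
As $L$ ranges over $\Pic^G(X)_\RR$, only finitely many sets $X^{ns}(L)$ and $X^{nss}(L)$ occur.
\end{corollary}

\begin{proof}
Both sets are determined by the signs of the numbers $w(L)$, $w \in W$.
\end{proof}

A Weyl-invariant Euclidean norm on $\cX_\ast(T) \otimes \RR$ assigns, by conjugation, a length $\lVert \lambda \rVert$ to every $1$-PS of $G$. Let $M^L(x)$ be the infimum of $\mu^L(x,\lambda)/\lVert \lambda \rVert$ over all non-trivial $\lambda$.

\begin{lemma}\label{lem:M}
For every $L \in \Pic^G(X)_\RR$ we have
$$ X^{ns}(L) = \{ x \mid M^L(x) > 0 \}, \qquad X^{nss}(L) = \{ x \mid M^L(x) \geq 0 \}. $$
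\end{lemma}

\begin{proof}
Everything is clear except that $M^L(x) > 0$ for $x \in X^{ns}(L)$. For such $x$, choose $c, c' > 0$ with $w(L) \geq c$ for all $w \in W_x$ and $\lVert \nu \rVert \leq c'$ for all $\nu \in F$. If $\lambda$ is non-trivial and $x_\lambda$ exists, then after conjugation \eqref{eqn:sum} gives $\mu^L(x,\lambda) \geq rc$ and $\lVert \lambda \rVert \leq rc'$. Hence $M^L(x) \geq c/c'$.
\end{proof}

Together with Theorem \ref{thm:HM}, the next statement gives the continuous and the discrete variant of Theorem \ref{thm:main} found in \cite[\S 3.7]{HHZ23}.

\begin{corollary}
Let $(L_t)$ be any family in $\Pic^G(X)_\RR$, indexed by a subset of $[0,1]$ that contains $0$ and accumulates there. Suppose that $M^{L_t}(x) \to M^{L_0}(x)$ as $t \to 0$, for every $x \in X$. Then the inclusions of Theorem \ref{thm:num} hold for all sufficiently small $t$.
\end{corollary}

\begin{proof}
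By Lemma \ref{lem:M}, a given point of $X^{ns}(L_0)$ lies in $X^{ns}(L_t)$ for small $t$, and a given point outside $X^{nss}(L_0)$ lies outside $X^{nss}(L_t)$ for small $t$. By Proposition \ref{prop:finite} we need only consider finitely many points, one for each subset of $W$ of the form $W_x$.
\end{proof}

\subsection{Degenerations of Hilbert schemes}

Let $\kk$ have characteristic $0$, and let $X \to C$ be a projective strict simple degeneration over a smooth affine curve. We use the expanded degeneration $X[n] \to C[n]$ of \cite{GHH19}, with its action of $G = \Gm^n$ and the $G$-linearized ample line bundle $\cL$ constructed there. The Hilbert--Chow morphism
$$ \pi \colon H = \Hilb^n(X[n]/C[n]) \longrightarrow \Sigma = \Sym^n(X[n]/C[n]) $$
is an equivariant morphism of projective schemes over the affine base $C[n]$. Let $p$ and $q$ be the projections from the universal subscheme to $H$ and $X[n]$, and put $\cL_m = \det p_\ast q^\ast \cL^m$ for $m \geq 1$. We take the following facts from the literature, as does \cite[\S 4]{HHZ23}.
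\begin{itemize}
\item[(1)] $\cL_m$ is ample for $m \gg 0$ \cite[\S 2.2.1]{GHH19}.
\item[(2)] $\cL^{\boxtimes n}$ descends to a $G$-linearized ample line bundle $\widetilde{\cL}$ on $\Sigma$, and $\Sigma^s(\widetilde{\cL}) = \Sigma^{ss}(\widetilde{\cL})$ \cite[Lemma 3.1, Proposition 3.3]{GHHZ21}.
\item[(3)] If a $1$-PS fixes $[Z] \in H$, then it acts with the same weight on $\cL_m|_{[Z]}$ as on $\wedge^n H^0(\OO_Z) \otimes (\pi^\ast \widetilde{\cL}|_{[Z]})^{\otimes m}$; see \cite[\S 2.2.2]{GHH19} and \cite[Remark 3.2]{GHHZ21}.
\end{itemize}

\begin{corollary}[{\cite[\S 4]{HHZ23}}]
For $m \gg 0$ we have
$$ H^s(\cL_m) = H^{ss}(\cL_m) = \pi^{-1}\bigl(\Sigma^s(\widetilde{\cL})\bigr). $$
\end{corollary}

\begin{proof}
Take $L_0 = \pi^\ast \widetilde{\cL}$ and $L_1 = \cL_1$. By (3), for every $z \in H$ and every $1$-PS $\lambda$ such that $z_\lambda$ exists,
$$ \mu^{\cL_m}(z,\lambda) = (m-1)\,\mu^{L_0}(z,\lambda) + \mu^{L_1}(z,\lambda) = m\,\mu^{L_{1/m}}(z,\lambda). $$
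So $\cL_m$ and $L_{1/m}$ have the same numerical loci. Since $\pi$ is proper, $z_\lambda$ exists if and only if $\pi(z)_\lambda$ does, and so $\mu^{L_0}(z,\lambda) = \mu^{\widetilde{\cL}}(\pi(z),\lambda)$ for all $z$ and $\lambda$. By (1) and Theorems \ref{thm:HM} and \ref{thm:num}, for $m \gg 0$ we get
$$ \pi^{-1}\bigl(\Sigma^s(\widetilde{\cL})\bigr) \subseteq H^s(\cL_m) \subseteq H^{ss}(\cL_m) \subseteq \pi^{-1}\bigl(\Sigma^{ss}(\widetilde{\cL})\bigr). $$
The outer terms agree by (2).
\end{proof}

\end{document}
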